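\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Prof}{\mathcal{P}}

\begin{document}

\title{The Optimal Randomized Metric Distortion of the Median\\
and All Percentiles, via LP Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In metric voting, $m$ voters rank $n$ candidates by their distances in an unknown metric space, and a social choice rule must pick a winner from the rankings alone. The rule's \emph{distortion} is the worst-case ratio between the (expected) cost of its winner and the cost of the best candidate. The work that introduced this model considered two notions of cost: the sum of the voters' distances, and their median or, more generally, a percentile. For the median, the best deterministic distortion is 5. For randomized rules, Anshelevich and Postl proved in 2016 that the answer lies between 3 and 4.

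We close this gap and resolve the question for all percentiles. When the cost of a candidate is the $k$-th smallest of the $m \geq 2$ distances, for any $k > m/2$, the optimal distortion of randomized rules is exactly $5 - 2k/m$. For large electorates, it is therefore 4 for the median and $5-2\alpha$ for the $\alpha$-percentile. The optimum is attained by a simple polynomial-time rule, which removes all \emph{collectively covered} candidates and lets a random voter choose among the rest. We also determine the optimal deterministic distortion for all $k$, $m$ and $n$.

Our analysis builds on Kempe's interpretation of the dual of the distortion LP as a flow. For percentile costs, the optimal flow is a shortest path, and the path lengths themselves form a metric that is worst for all winners at once. This gives an exact combinatorial formula for the distortion of every lottery.
\end{abstract}

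\section{Introduction} \label{sec:introduction}

A ranked ballot tells us which of two candidates a voter prefers, but not by how much. If the goal of an election is to find a candidate who is good for the electorate in a quantitative sense, then some loss is unavoidable. The notion of \emph{distortion}~\cite{PR06} measures this loss: it compares the outcome of a rule with the best outcome under the voters' actual costs, in the worst case over all costs that could have produced the ballots.

Anshelevich, Bhardwaj, and Postl~\cite{ABP15} (see also the journal version~\cite{ABEPS18}) proposed to study distortion when voters and candidates are points of a metric space and costs are distances. They considered two ways of aggregating the individual costs. The first is the sum of all distances. The second is the median distance, which describes the experience of a typical voter and is insensitive to a few voters who are far from everyone. The median generalizes to the \emph{$\alpha$-percentile}, the radius around a candidate that is needed to capture more than an $\alpha$ fraction of the voters. Percentiles interpolate between the median ($\alpha = 1/2$) and the egalitarian objective ($\alpha \to 1$).

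For the sum, much is known. The best deterministic distortion is 3~\cite{GHS20,KK22}. The best randomized distortion is at least $2.1126$~\cite{CR22}, and a sequence of recent papers has brought the upper bound below $2.14$~\cite{CRWW24,Fra26,Sha26,CFHRWY26}.

Less is known for the median and the other percentiles. It is shown in~\cite{ABEPS18} that the Copeland rule has distortion at most 5 for every $\alpha \geq 1/2$. This is matched by a lower bound of 5 for deterministic rules when $\alpha < 2/3$, while the lower bound given there for $\alpha \geq 2/3$ is 3. Anshelevich and Postl~\cite{AP17} initiated the study of randomized rules. For the median, they gave a lottery over the uncovered set with distortion at most 4, and they proved a lower bound of 3 for all rules. To our knowledge, these have remained the best bounds, leaving the following question open: \emph{what is the optimal distortion of randomized rules for the median, and for the other percentiles?}

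\subsection{Our Contribution}

We answer this question exactly. Throughout, there are $m$ voters and $n$ candidates.

\begin{theorem} \label{thm:main}
Let $m \geq 2$ and $m/2 < k \leq m$, and let the cost of a candidate be the $k$-th smallest of its distances to the voters. Over elections with $m$ voters and any number of candidates, the optimal distortion of randomized rules is exactly
\[
  5 - \frac{2k}{m}.
\]
Consequently, over all elections, the optimal distortion is $4$ for the median, and $5 - 2\alpha$ for the $\alpha$-percentile, for every $\alpha \in [1/2,1)$.
\end{theorem}

The range of $k$ is the only interesting one, since no rule has bounded distortion when $k \leq m/2$.

Our starting point, developed in Section~\ref{sec:duality}, is the framework of Kempe~\cite{Kem20}. For the sum objective, he showed that the dual of the linear program for the worst-case metric can be read as a flow problem on a graph whose nodes are voter-candidate pairs. A percentile is not a linear function of the distances, so this LP does not apply directly. However, the adversary's problem becomes linear once we fix the optimal candidate and the $k$ voters closest to it. Its dual is then a shortest-path problem in the part of Kempe's graph that belongs to those $k$ voters. The shortest-path distances also form a feasible metric, and this metric does not depend on the winner. Duality therefore gives an exact formula for the distortion of any lottery on any vote profile (Corollary~\ref{cor:formula}), and both bounds of Theorem~\ref{thm:main} follow from it with short proofs.

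In Section~\ref{sec:lower}, we evaluate the formula on Condorcet cycles with cloned candidates. This yields the lower bound, and shows in particular that the rule of Anshelevich and Postl is asymptotically optimal for the median.

In Section~\ref{sec:upper}, we give a rule that matches the lower bound for every $k$. The formula imposes two requirements on a lottery. The winner should always have a short path to the optimal candidate, and it should have a very short one with probability at least $k/m$. Uncovered sets provide the first property and Random Dictatorship the second, but Random Dictatorship on all candidates has unbounded distortion. We introduce a notion of \emph{collective covering}, under which one coalition of $k$ voters must witness all the comparisons involved. Restricting Random Dictatorship to the candidates that are not collectively covered achieves both properties. The resulting rule has expected distortion at most $5-2k/m$, and every candidate that it can output has distortion at most 5. We also determine the dependence on the number of candidates for the median: for odd $n \geq 3$, the optimal distortion lies between $4 - 3/n$ and $4 - 2/n$.

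In Section~\ref{sec:deterministic}, we settle the deterministic case. For $m, n \geq 2$, the optimal distortion is 3 if $n(m-k) < m$, and 5 otherwise. Hence the bound of 5 is tight for all $\alpha < 1 - 1/n$, which closes the gap that~\cite{ABEPS18} left for $\alpha \geq 2/3$.

The proofs of the upper bounds use only that any two sets of $k$ voters intersect. We therefore state them for a larger class of costs, which also contains weighted medians, the largest of the medians of several groups, and the median of the medians of several districts.

\subsection{Additional Related Work}

The survey~\cite{AFSV21} gives an overview of distortion in social choice. Linear programs for the worst-case metric appear in~\cite{ABEPS18,GKM17}. The flow interpretation of the dual, and the graph with preference edges and sideways edges that we use, are due to Kempe~\cite{Kem20}. The idea of a family of metrics that is simultaneously worst for all winners was developed for the sum by Charikar and Ramakrishnan~\cite{CR22}, under the name of biased metrics. Lemma~\ref{lem:paths} plays the same role for percentiles.

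Covering relations go back to Fishburn~\cite{Fis77} and Miller~\cite{Mil80}, and have been used in metric voting in~\cite{ABP15,AP17,MW19}. Running Random Dictatorship on a pruned set of candidates is an idea of Charikar, Ramakrishnan, Wang, and Wu~\cite{CRWW24}, who prune by a weighted covering relation in order to bound the sum. Their relation depends only on pairwise vote counts. Ours requires a common coalition, which is what lets us handle an optimal candidate that has been pruned away. Comparing one candidate to a whole set through a common coalition is also the basis of Condorcet winning sets~\cite{ELS15}.

The constant 4 also occurs in the work of Frank and Lederer~\cite{FL24}, who show that it is the optimal distortion for the \emph{sum} among randomized rules that see only the majority relation. Our lower bound concerns a different objective, and applies to rules that see the full rankings. Finally, if the distances between the candidates are known to the rule, then distortion 3 is achievable for the median~\cite{AZ21}.

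\section{Preliminaries} \label{sec:preliminaries}

\subsection{Voters, Candidates, and Social Choice Rules}

There is a set $V$ of $m$ voters and a set $X$ of $n$ candidates. Each voter $v$ has a strict ranking $\succ_v$ of $X$. We write $x \succeq_v y$ if $x \succ_v y$ or $x = y$. The \emph{vote profile} is $\Prof = (\succ_v)_{v \in V}$. A \emph{lottery} is a probability distribution $p$ on $X$, and we write $p(Y) = \sum_{x \in Y} p(x)$. A (randomized) \emph{social choice rule} maps each profile to a lottery. It is \emph{deterministic} if the lottery always puts probability 1 on one candidate.

\subsection{Metrics, Costs, and Distortion}

A \emph{metric} assigns a distance $d(v,x) \geq 0$ to each voter $v$ and candidate $x$, such that
\begin{equation} \label{eq:triangle}
  d(v,x) \;\leq\; d(v,y) + d(u,y) + d(u,x)
  \qquad \text{for all } u, v \in V \text{ and } x, y \in X .
\end{equation}
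These are exactly the voter-candidate distances that arise from pseudo-metrics on $V \cup X$; the remaining distances can be filled in by shortest paths. The metric is \emph{consistent} with $\Prof$ if $x \succ_v y$ implies $d(v,x) \leq d(v,y)$.\footnote{Our lower bounds use metrics with ties, but do not depend on them. Adding $\epsilon \cdot (1 + i/n)$ to the distance from each voter to her $i$-th choice preserves~\eqref{eq:triangle} and removes all ties. We can then let $\epsilon \to 0$.}

\begin{definition}[Quorum System, Cost, Distortion]
\begin{enumerate}
\item A \emph{quorum system} is a non-empty family $\Q$ of sets of voters, called \emph{quorums}, such that any two quorums intersect and no quorum properly contains another.
\item The \emph{cost} of a candidate $x$ is $C(x) = \min_{S \in \Q} \max_{v \in S} d(v,x)$.
\item The \emph{distortion} $\rho(p)$ of a lottery $p$ on a profile $\Prof$ is the smallest $\rho$ such that
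\[
  \sum_{w \in X} p(w) \cdot C(w) \;\leq\; \rho \cdot \min_{x \in X} C(x)
\]
for all metrics consistent with $\Prof$; it is $\infty$ if there is no such $\rho$. The distortion of a rule is the supremum, over all profiles, of the distortion of its lottery.
\end{enumerate}
\end{definition}

The main example is the family $\Q_k$ of all sets of exactly $k$ voters, for $m/2 < k \leq m$.\footnote{For $k \leq m/2$, take two candidates, each preferred by at least $k$ voters, and suppose that $x$ wins with positive probability. Place the other candidate and $k$ of its supporters at one point, and let all other voter-candidate distances be 1. Then the $k$-th smallest distance is 1 for $x$ and 0 for the other candidate, so the distortion is unbounded.} Under $\Q_k$, the cost $C(x)$ is the $k$-th smallest distance from a voter to $x$. The \emph{$\alpha$-percentile} is the case $k = \lfloor \alpha m \rfloor + 1$, and the \emph{median} is the case $\alpha = 1/2$. Our lower bound for the median already holds for odd $m$, so it does not depend on how the median of an even number of values is defined.

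We use two standard parameters of a quorum system. The \emph{load}~\cite{NW98}, in its dual form, is
\[
  \tau(\Q) \;=\; \max_{\nu} \min_{S \in \Q} \nu(S),
\]
where $\nu$ ranges over all probability distributions on $V$. The \emph{Nakamura number}~\cite{Nak79} $N(\Q)$ is the smallest number of quorums whose intersection is empty, and is $\infty$ if some voter belongs to all quorums. For $\Q_k$, the uniform distribution attains $\tau(\Q_k) = k/m$. Also, $N(\Q_k) = \lceil m/(m-k) \rceil$, the number of sets of size $m-k$ needed to cover $V$.

\section{The LP Duality Approach and Shortest Paths} \label{sec:duality}

\subsection{The Linear Program and Its Dual}

Fix a profile. Let $x^*$ be the optimal candidate, and let $S$ be a quorum that attains the minimum in the definition of $C(x^*)$. Rescale the metric so that all voters in $S$ are within distance 1 of $x^*$. By~\eqref{eq:triangle} with $y = x^*$, the distances from two voters of $S$ to any one candidate then differ by at most 2. The distance from a voter $v_0 \in S$ to a winner $w$ is therefore bounded by the following linear program.
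\begin{equation} \label{eq:primal}
\begin{array}{lll}
  \text{Maximize} & d_{v_0,w} & \\
  \text{subject to}
  & d_{v,x} - d_{v,y} \leq 0 & \text{for all } v \in S \text{ and } x \succ_v y, \\
  & d_{v,x} - d_{u,x} \leq 2 & \text{for all } u \neq v \text{ in } S \text{ and } x \in X, \\
  & d_{v,x^*} \leq 1 & \text{for all } v \in S .
\end{array}
\end{equation}

Following~\cite{Kem20}, let $H_S$ be the directed graph on $S \times X$ with two kinds of edges:
\begin{itemize}
\item a \emph{preference edge} $(v,x) \to (v,y)$ whenever $x \succ_v y$;
\item a \emph{sideways edge} $(v,x) \to (u,x)$ for all $x$ and all $u \neq v$.
\end{itemize}
The dual of~\eqref{eq:primal} asks for one unit of flow in $H_S$ from $(v_0,w)$ to the nodes $(u,x^*)$, $u \in S$. Flow costs nothing on preference edges, 2 per unit on sideways edges, and 1 per unit where it is absorbed. There are no capacities, so a single path is optimal. This suggests the following definition.

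\begin{definition}[Path Cost]
For $v \in S$ and $x \in X$, let $\ell$ be the smallest number of sideways edges on a path in $H_S$ from $(v,x)$ to a node of the form $(u,x^*)$, with $\ell = \infty$ if there is no such path. Define
\[
  \lambda_{S,x^*}(v,x) = 1 + 2\ell,
  \qquad
  \Lambda_{S,x^*}(x) = \max_{v \in S} \lambda_{S,x^*}(v,x).
\]
\end{definition}

We drop the subscripts when they are clear. The first part of the next lemma is weak duality. The second part shows that a single metric attains the dual bound for all pairs $(v,x)$.

\begin{lemma} \label{lem:paths}
Fix a quorum $S$ and a candidate $x^*$.
\begin{enumerate}
\item Let $d$ be a consistent metric with $d(u,x^*) \leq R$ for all $u \in S$. Then $d(v,x) \leq \lambda(v,x) \cdot R$ for all $v \in S$ and $x \in X$ for which $\lambda(v,x)$ is finite.
\item For every $M \geq 1$, the following is a consistent metric:
\[
  d_M(v,x) = \begin{cases}
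    \min(\lambda(v,x), M) & \text{if } v \in S, \\
    M & \text{if } v \notin S.
  \end{cases}
\]
Under $d_M$, every candidate $x$ has cost $C(x) = \min(\Lambda(x), M)$, and $x^*$ is optimal with $C(x^*) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, follow a path that attains $\lambda(v,x) = 1 + 2\ell$. For a preference edge $(u,y) \to (u,z)$, consistency gives $d(u,y) \leq d(u,z)$. For a sideways edge $(u,y) \to (u',y)$, Inequality~\eqref{eq:triangle} gives
\[
  d(u,y) \;\leq\; d(u,x^*) + d(u',x^*) + d(u',y) \;\leq\; 2R + d(u',y).
\]
The path ends at a node whose distance is at most $R$. Chaining these inequalities gives $d(v,x) \leq (2\ell + 1) R$.

We turn to the second part. Prepending an edge to a path shows that $\lambda(v,x) \leq \lambda(v,y)$ whenever $x \succ_v y$, and that $\lambda(v,x) \leq 2 + \lambda(u,x)$ for all $u,v \in S$. Both inequalities remain true after truncation at $M$. The first one shows that $d_M$ is consistent. To verify~\eqref{eq:triangle}, note that all distances lie in $[1,M]$. If $u, v \in S$, then
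\[
  d_M(v,x) \;\leq\; 2 + d_M(u,x) \;\leq\; d_M(v,y) + d_M(u,y) + d_M(u,x).
\]
Otherwise, the right-hand side of~\eqref{eq:triangle} contains a term equal to $M$, and the inequality holds as well.

Every quorum other than $S$ contains a voter outside $S$, who is at the largest possible distance $M$ from each candidate. Hence $S$ attains the minimum in the definition of $C(x)$, and $C(x) = \min(\Lambda(x),M) \geq 1$. Finally, $\Lambda(x^*) = 1$.
\end{proof}

\subsection{An Exact Formula for the Distortion}

\begin{corollary} \label{cor:formula}
For every profile and every lottery $p$,
\[
  \rho(p) \;=\; \max_{S \in \Q} \; \max_{x^* \in X} \; \sum_{w : \, p(w) > 0} p(w) \cdot \Lambda_{S,x^*}(w).
\]
\end{corollary}

\begin{proof}
For each pair $(S,x^*)$, the metric $d_M$ shows that $\rho(p) \geq \sum_w p(w) \min(\Lambda_{S,x^*}(w), M)$. Letting $M \to \infty$ proves that $\rho(p)$ is at least the right-hand side.

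For the other direction, assume that the right-hand side is finite, and let $d$ be any consistent metric. Let $x^*$ be an optimal candidate, and let $S$ be a quorum with $\max_{u \in S} d(u,x^*) = C(x^*)$. By the first part of Lemma~\ref{lem:paths}, each $w$ with $p(w) > 0$ satisfies
\[
  C(w) \;\leq\; \max_{v \in S} d(v,w) \;\leq\; \Lambda_{S,x^*}(w) \cdot C(x^*).
\]
Averaging over $w$ completes the proof.
\end{proof}

From now on, we can reason about paths instead of metrics. We only need to distinguish the path costs 1, 3, and at least 5. Let
\[
  J(S,x^*) \;=\; \{ w \in X \mid x^* \succ_v w \text{ for all } v \in S \}
\]
be the set of candidates that $S$ unanimously ranks below $x^*$.

\begin{lemma} \label{lem:short}
Fix a quorum $S$ and candidates $x^*$ and $w$.
\begin{enumerate}
\item If some $v \in S$ has $x^* \succ_v w$, then $\Lambda(w) \geq 3$.
\item If $w \notin J(S,x^*)$, then $\Lambda(w) \leq 3$.
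\item Let $Z \subseteq X$ contain every candidate $z$ with $z \succeq_u x^*$ for some $u \in S$. If some $v \in S$ prefers all candidates in $Z$ to $w$, then $\Lambda(w) \geq 5$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity of the rankings, $\lambda(v,w) = 1$ if and only if $w \succeq_v x^*$. This proves the first claim. Similarly, $\lambda(v,w) \leq 3$ if and only if there are $u \in S$ and $z \in X$ with $w \succeq_v z$ and $z \succeq_u x^*$. For the second claim, some $u \in S$ has $w \succeq_u x^*$, so $z = w$ works for every $v$. For the third claim, any such $z$ would lie in $Z$, and then $w \succeq_v z$ is false.
\end{proof}

\section{A Lower Bound for All Randomized Rules} \label{sec:lower}

\begin{theorem} \label{thm:lower}
Let $m \geq 2$ and $m/2 < k \leq m$, and let $n$ be a multiple of $m$. There is a profile with $m$ voters and $n$ candidates on which, for the quorum system $\Q_k$, every lottery has distortion at least
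\[
  5 - \frac{2k}{m} - \frac{2}{n}.
\]
\end{theorem}

\begin{proof}
Identify the voters with the integers modulo $m$. Split the candidates into $m$ blocks $B_1, \ldots, B_m$ of equal size, also indexed modulo $m$, and fix an order within each block. Voter $v$ ranks the blocks as
\[
  B_v \;\succ_v\; B_{v+1} \;\succ_v\; \cdots \;\succ_v\; B_{v-1}.
\]
She ranks the candidates of $B_v$ in the fixed order, and the candidates of each other block in the reverse of the fixed order.

With each candidate $x^* \in B_j$, we associate a quorum and a set of candidates:
\[
  S = \{j-k+1, \ldots, j\},
  \qquad
  Z = B_{j-k+1} \cup \cdots \cup B_j .
\]
We bound $\Lambda_{S,x^*}(w)$ from below for every $w \neq x^*$.
\begin{itemize}
\item If $w \notin B_j$, then voter $j$ prefers $x^*$ to $w$. If $w \in B_j$, then one of the voters $j-1$ and $j$ does, because they rank $B_j$ in opposite orders. Both belong to $S$, since $k \geq 2$. So $\Lambda(w) \geq 3$ by the first part of Lemma~\ref{lem:short}.
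\item The ranking of a voter $u \in S$ begins with the blocks $B_u, \ldots, B_j$. Hence every candidate that she weakly prefers to $x^*$ lies in $Z$. The voter $j-k+1$ ranks all of $Z$ ahead of all other candidates. So $\Lambda(w) \geq 5$ for all $w \notin Z$, by the third part of Lemma~\ref{lem:short}.
\end{itemize}

Now choose $x^*$ uniformly at random, together with its associated $S$ and $Z$. A fixed candidate $w$ equals $x^*$ with probability $1/n$, and lies outside $Z$ with probability $(m-k)/m$. Therefore,
\[
  \mathbb{E}\bigl[\Lambda_{S,x^*}(w)\bigr]
  \;\geq\; 3 - \frac{2}{n} + 2 \cdot \frac{m-k}{m}
  \;=\; 5 - \frac{2k}{m} - \frac{2}{n}.
\]
The same bound holds after averaging over $w$ according to any lottery $p$. So for each $p$, some pair $(S,x^*)$ attains at least this value, and Corollary~\ref{cor:formula} completes the proof.
\end{proof}

Table~\ref{tab:example} shows one of the resulting metrics for the median with $m = n = 5$. Under the five rotations of this metric, each candidate has average cost $17/5$, while the optimum is always 1. This instance already gives a lower bound larger than 3.

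\begin{table}[htb]
\centering
\begin{tabular}{l|l|ccccc}
voter & ranking & $x_1$ & $x_2$ & $x_3$ & $x_4$ & $x_5$ \\ \hline
1 & $x_1\, x_2\, x_3\, x_4\, x_5$ & 1 & 1 & 1 & 5 & 5 \\
2 & $x_2\, x_3\, x_4\, x_5\, x_1$ & 3 & 1 & 1 & 3 & 3 \\
3 & $x_3\, x_4\, x_5\, x_1\, x_2$ & 3 & 3 & 1 & 3 & 3 \\
4 & $x_4\, x_5\, x_1\, x_2\, x_3$ & 5 & 5 & 5 & 5 & 5 \\
5 & $x_5\, x_1\, x_2\, x_3\, x_4$ & 5 & 5 & 5 & 5 & 5 \\ \hline
median & & 3 & 3 & 1 & 5 & 5
\end{tabular}
\caption{The metric $d_M$ for $S = \{1,2,3\}$, $x^* = x_3$, and $M = 5$.}
\label{tab:example}
\end{table}

\section{An Optimal Randomized Rule} \label{sec:upper}

By Corollary~\ref{cor:formula} and Lemma~\ref{lem:short}, it is enough to find a lottery with two properties, for all pairs $(S,x^*)$. Every candidate in its support should have $\Lambda \leq 5$, and the set $J(S,x^*)$ should have small probability. The first choice of a random voter has the second property, because no voter in $S$ ranks a member of $J(S,x^*)$ first. To obtain the first property, we have to discard some candidates. The danger is that $x^*$ is itself discarded, in which case the voters in $S$ may well vote for $J(S,x^*)$. We therefore discard a candidate only if another candidate, supported by a possibly different quorum, can take over its role.

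\subsection{Collective Covering}

We say that $x$ \emph{overrules} $y$ if all members of some quorum prefer $x$ to $y$. Let $D(x)$ be the set of candidates that $x$ overrules. Since any two quorums intersect, two candidates never overrule each other. Also, $x \notin D(x)$, and $J(S,x) \subseteq D(x)$ for every quorum $S$.

\begin{definition}[Collective Covering]
Candidate $y$ \emph{collectively covers} $x$ if there is a single quorum, all of whose members prefer $y$ to every candidate in $D(x) \cup \{x\}$. We write $U$ for the set of candidates that are not collectively covered by any candidate.
\end{definition}

If $y$ collectively covers $x$, then $D(y) \supseteq D(x) \cup \{x\}$, and so $|D(y)| > |D(x)|$. In particular, $U$ contains each candidate that maximizes $|D(x)|$, and is not empty.

\begin{lemma} \label{lem:five}
If $w \in U$, then $\Lambda_{S,x^*}(w) \leq 5$ for all quorums $S$ and all candidates $x^*$.
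\end{lemma}

\begin{proof}
Because $x^*$ does not collectively cover $w$, there are a voter $u \in S$ and a candidate $z \in D(w) \cup \{w\}$ with $z \succeq_u x^*$. There is also a voter $u' \in S$ with $w \succeq_{u'} z$. This is trivial if $z = w$; otherwise, the quorum by which $w$ overrules $z$ intersects $S$. For any $v \in S$, consider the path
\[
  (v,w) \;\to\; (u',w) \;\to\; (u',z) \;\to\; (u,z) \;\to\; (u,x^*),
\]
skipping any step whose endpoints coincide. It uses at most two sideways edges.
\end{proof}

Next, we give each candidate $x$ a \emph{representative} $\varphi(x)$. If $x \in U$, let $\varphi(x) = x$. Otherwise, let $\varphi(x)$ maximize $|D(y)|$ among all candidates $y$ that collectively cover $x$.

\begin{lemma} \label{lem:representative}
Every candidate $x$ satisfies $\varphi(x) \in U$ and $D(x) \subseteq D(\varphi(x))$. Moreover, for every quorum $S$, there is a quorum $S'$ all of whose members prefer $\varphi(x)$ to every candidate in $J(S,x)$.
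\end{lemma}

\begin{proof}
If $x \in U$, all claims hold with $S' = S$. So assume that $x \notin U$, and write $y = \varphi(x)$. Then $D(y) \supseteq D(x) \cup \{x\}$. If some $y'$ collectively covered $y$, then a single quorum would prefer $y'$ to all of $D(y)$, and hence to all of $D(x) \cup \{x\}$. So $y'$ would collectively cover $x$ and have $|D(y')| > |D(y)|$, contrary to the choice of $y$. Thus $y \in U$.

Let $S'$ be the quorum by which $y$ collectively covers $x$. Its members prefer $y$ to all of $D(x)$, and $D(x)$ contains $J(S,x)$.
\end{proof}

\subsection{The Rule and Its Distortion}

Fix a distribution $\nu$ on the voters that attains the load $\tau(\Q)$. For $\Q_k$, we take the uniform distribution.

\begin{quote}
\textsc{Collectively Uncovered Dictatorship}:\\
Draw a voter according to $\nu$, and output her favorite candidate in $U$.
\end{quote}

For $\Q_k$, the rule can be implemented in time $O(mn^2)$. The sets $D(x)$ are obtained from the pairwise vote counts. For each $x$, we then find each voter's favorite in $D(x) \cup \{x\}$, and check whether some candidate $y$ is ranked above this favorite by at least $k$ voters.

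\begin{theorem} \label{thm:upper}
For every quorum system $\Q$, \textsc{Collectively Uncovered Dictatorship} has distortion at most $5 - 2\tau(\Q)$. In addition, every candidate that it can output has cost at most 5 times the optimum.
\end{theorem}

\begin{proof}
The second claim follows from Lemma~\ref{lem:five} and Corollary~\ref{cor:formula}.

For the first claim, let $p$ be the rule's lottery. Fix $S$ and $x^*$, and write $J = J(S,x^*)$. Let $S'$ be the quorum given by Lemma~\ref{lem:representative}. Each voter in $S'$ prefers $\varphi(x^*) \in U$ to all of $J$, so her favorite in $U$ does not lie in $J$. Hence
\[
  p(J) \;\leq\; 1 - \nu(S') \;\leq\; 1 - \tau(\Q).
\]
Candidates outside $J$ have $\Lambda \leq 3$ by Lemma~\ref{lem:short}, and all candidates in the support of $p$ have $\Lambda \leq 5$ by Lemma~\ref{lem:five}. Therefore,
\[
  \sum_{w : \, p(w) > 0} p(w) \cdot \Lambda_{S,x^*}(w) \;\leq\; 3 + 2p(J) \;\leq\; 5 - 2\tau(\Q),
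\]
and the claim follows from Corollary~\ref{cor:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper} with $\tau(\Q_k) = k/m$. The lower bound is Theorem~\ref{thm:lower} with $n \to \infty$. For the $\alpha$-percentile, $k/m = (\lfloor \alpha m \rfloor + 1)/m$ is always larger than $\alpha$, and tends to $\alpha$ as $m \to \infty$. So the supremum of $5 - 2k/m$ over all $m$ is $5 - 2\alpha$.
\end{proof}

\subsection{The Dependence on the Number of Candidates}

The lower bound of Theorem~\ref{thm:lower} contains a term $-2/n$, because the rule occasionally picks $x^*$ itself. The next theorem shows that a gain of this order is really available for the median. It refines the bound of 4 from~\cite{AP17}, and like that bound, it comes from a lottery that depends only on who overrules whom. It holds for every quorum system, and so it also improves on Theorem~\ref{thm:upper} whenever the load is below $1/2$.

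\begin{theorem} \label{thm:four}
For every quorum system and every profile with $n$ candidates, some lottery on $U$ has distortion at most $4 - 2/n$.
\end{theorem}

\begin{proof}
For $w \in U$ and $x \in X$, define
\[
  g(w,x) = \begin{cases}
    1 & \text{if } w \in D(x), \\
    -1 & \text{if } w = x, \\
    0 & \text{otherwise.}
  \end{cases}
\]
By Lemmas~\ref{lem:short} and~\ref{lem:five}, and because $\Lambda_{S,x}(x) = 1$, we have $\Lambda_{S,x}(w) \leq 3 + 2g(w,x)$ for all quorums $S$. By Corollary~\ref{cor:formula}, it suffices to find a lottery $p$ on $U$ with $\sum_w p(w) g(w,x) \leq 1/2 - 1/n$ for all $x$. By the minimax theorem, it is in turn enough to show that for each distribution $q$ on $X$, some $w \in U$ has $\sum_x q(x) g(w,x) \leq 1/2 - 1/n$.

Draw $x$ and $y$ independently from $q$. We bound the expectation of $g(\varphi(y),x)$. For $w \in U$, let $r_w = q(\varphi^{-1}(w))$ and $s_w = |\varphi^{-1}(w)|$. Then $s_w \geq 1$, $\sum_w r_w = 1$, and $\sum_w s_w = n$.

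If $\varphi(y) \in D(x)$, then $\varphi(x)$ overrules $\varphi(y)$, by Lemma~\ref{lem:representative}. The candidates $\varphi(x)$ and $\varphi(y)$ are independent and identically distributed, and overruling is asymmetric. Hence
\[
  \Pr[\varphi(y) \in D(x)] \;\leq\; \frac12 \cdot \Pr[\varphi(x) \neq \varphi(y)] \;=\; \frac12 - \frac12 \sum_{w \in U} r_w^2 .
\]
If $s_w = 1$, then $q(w) = r_w$, so
\[
  \Pr[\varphi(y) = x] \;=\; \sum_{w \in U} r_w \, q(w) \;\geq\; \sum_{w : \, s_w = 1} r_w^2 .
\]
Subtracting the second bound from the first gives
\[
  \mathbb{E}\bigl[g(\varphi(y),x)\bigr]
  \;\leq\; \frac12 - \frac32 \sum_{w : \, s_w = 1} r_w^2 - \frac12 \sum_{w : \, s_w \geq 2} r_w^2
  \;\leq\; \frac12 - \sum_{w \in U} \frac{r_w^2}{s_w}
  \;\leq\; \frac12 - \frac1n ,
\]
where the last step is the Cauchy--Schwarz inequality. Some value $w$ of $\varphi(y)$ does at least as well as this average.
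\end{proof}

\begin{corollary}
For the median and an odd number $n \geq 3$ of candidates, the optimal randomized distortion lies between $4 - 3/n$ and $4 - 2/n$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:four}. The lower bound is Theorem~\ref{thm:lower} with $m = n$ and $k = (n+1)/2$.
\end{proof}

\section{Deterministic Rules} \label{sec:deterministic}

For deterministic rules, Corollary~\ref{cor:formula} gives the exact answer for each quorum system and each number of candidates. The threshold is the Nakamura number. The argument that fewer than $N(\Q)$ candidates cannot form a cycle, and the cyclic profile for $N(\Q)$ candidates, are the classical ones from~\cite{Nak79}. What we add is their translation into path costs.

\begin{theorem} \label{thm:deterministic}
Let $n \geq 2$, and let $\Q$ be a quorum system in which every quorum has at least two voters. The optimal distortion of deterministic rules for $n$ candidates is $3$ if $n < N(\Q)$, and $5$ if $n \geq N(\Q)$.
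\end{theorem}

\begin{proof}
We begin with the upper bounds. By Lemma~\ref{lem:five}, any candidate in $U$ has distortion at most 5. Now let $n < N(\Q)$. Suppose that every candidate is overruled by another. Then the overruling relation has a cycle of length at most $n$. The quorums witnessing its edges have a voter in common, whose ranking would contain the cycle. This is impossible, so some candidate $w$ is not overruled. It belongs to no set $J(S,x^*)$, and has distortion at most 3 by Lemma~\ref{lem:short}.

For the lower bound of 3, fix a quorum $S$, and let two of its members have opposite rankings. For any winner $w$ and any $x^* \neq w$, one of these two voters prefers $x^*$ to $w$. Hence $\Lambda_{S,x^*}(w) \geq 3$.

Finally, let $n \geq N = N(\Q)$, and let $S_1, \ldots, S_N$ be quorums with empty intersection, indexed modulo $N$. Give each voter $v$ a \emph{type} $j$ such that $v \notin S_j$. Fix candidates $x_1, \ldots, x_N$. A voter of type $j$ ranks
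\[
  x_j \succ x_{j+1} \succ \cdots \succ x_{j-1},
\]
followed by the other $n-N$ candidates in any order.

Fix $j$, and let $S = S_j$, $x^* = x_{j-1}$, and $Z = \{x_1, \ldots, x_N\} \setminus \{x_j\}$. Only voters of type $j$ prefer $x_j$ to $x_{j-1}$, and $S$ contains none of them. So every candidate that a member of $S$ weakly prefers to $x^*$ lies in $Z$. By the minimality of $N$, some voter belongs to all the quorums $S_i$ with $i \neq j+1$. She is a member of $S$, and her type must be $j+1$. Thus she ranks all of $Z$ ahead of all other candidates. By Lemma~\ref{lem:short}, $\Lambda_{S,x^*}(w) \geq 5$ for all $w \notin Z$. Every candidate lies outside $Z$ for some choice of $j$, so every winner has distortion at least 5.
\end{proof}

\begin{corollary}
Let $m, n \geq 2$ and $m/2 < k \leq m$. For the $k$-th smallest distance, the optimal deterministic distortion is $3$ if $n(m-k) < m$, and $5$ otherwise. For the $\alpha$-percentile with $n$ candidates and any number of voters, it is $3$ if $\alpha \geq 1 - 1/n$, and $5$ if $1/2 \leq \alpha < 1 - 1/n$.
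\end{corollary}

\begin{proof}
We have $n < N(\Q_k)$ if and only if $n(m-k) < m$, that is, $k/m > 1 - 1/n$. For $k = \lfloor \alpha m \rfloor + 1$, this holds for all $m$ if $\alpha \geq 1 - 1/n$, and fails for all large $m$ if $\alpha < 1 - 1/n$.
\end{proof}

\section{Conclusions} \label{sec:conclusions}

We have determined the optimal distortion of randomized and deterministic rules for the median and for every percentile. With many candidates, deterministic rules have distortion 5 at every percentile below the maximum, and randomization lowers this by exactly $2\alpha$. \textsc{Collectively Uncovered Dictatorship} attains the best possible expected distortion while never exceeding the deterministic bound of 5.

Some finer questions remain. For a fixed number of candidates, our bounds for randomized rules differ by a term of order $1/n$. For a general quorum system, Theorems~\ref{thm:upper} and~\ref{thm:four} give the upper bound $5 - 2\max(\tau(\Q), 1/2)$, but we have proved a matching lower bound only for the systems $\Q_k$.

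Our rule also depends on $k$, through the set $U$. We do not know whether one lottery can be optimal for all percentiles at once. Similarly, it would be interesting to know whether a single rule can have distortion 4 for the median and 3 for the sum. Both objectives now have dual certificates in the same graph, flows for the sum and paths for the median, which may help in answering this question.

\end{document}
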